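\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\operatorname{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\pih}{\widehat{\pi}_1}

\begin{document}
\title{Link quandles are subquandle separable and profinitely rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that every finitely generated subquandle of the quandle of an oriented link in a compact oriented $3$-manifold is finitely separable, although link groups need not be subgroup separable. The same is established for the $n$-quandles of links in $\mathbb{S}^3$. Further, using a recent theorem of Xu on hyperbolic lattices, it is shown that two links in $\mathbb{S}^3$ with the same number of colourings by every finite quandle have isomorphic quandles. This proves the conjecture of Clark, Elhamdadi, Saito and Yeatman in the form stated for all links by Darn\'e.
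\end{abstract}

\maketitle

\section{Introduction}
Quandles were introduced by Joyce \cite{Joyce} and Matveev \cite{Matveev} as an algebraic counterpart of the Reidemeister moves. Every oriented tame link $L$ in $\Sp^3$ has a quandle $Q(L)$, which determines $L$ up to replacing some of its split components by their reversed mirror images \cite{Fenn-Rourke}. In practice, $Q(L)$ is studied through its homomorphisms to finite quandles, that is, through colourings of $L$. This raises the question of how much of $Q(L)$ is visible in its finite quotients.

Bardakov, Singh and Singh proved that finite quotients distinguish the elements of $Q(L)$, first for knots \cite{BSS1} and then for links \cite{BSS2}. In other words, link quandles are residually finite. Dhanwani, Saraf and Singh \cite{DSS} proved the same for the $n$-quandles $Q_n(L)$. They also studied the stronger property of subquandle separability, which requires that finite quotients detect membership in every finitely generated subquandle. The analogous property fails for link groups. By work of Niblo and Wise \cite{Niblo-Wise} and of Sun (see \cite[Theorem 1.1]{Sun}), it fails for every non-split link whose exterior has a non-trivial JSJ decomposition, for instance, for every composite knot.

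One may also ask whether finite quotients determine $Q(L)$ itself. Clark, Elhamdadi, Saito and Yeatman \cite{CESY} conjectured that the numbers of colourings by finite quandles determine a knot up to reversed mirror image. Darn\'e \cite{Darne} stated the conjecture for all links, and showed that it is equivalent to a statement about profinite completions of peripheral systems. For knots, that statement follows from recent work of Biswas and Singh \cite{Biswas-Singh}, which builds on Xu's rigidity theorem for lattices in $\PSL_2(\mathbb{C})$ \cite{Xu26}. For links with more components, profinite rigidity results are available for particular families, such as two-bridge links \cite{CWX} and hyperbolic links \cite{Xu26}.

In this paper, we answer both questions for all links. Our first main result is that \emph{the quandle of every oriented link in a compact oriented $3$-manifold is subquandle separable} (Theorem \ref{main-sep}). The key idea is that membership in a finitely generated subquandle of $Q(L)$ can be expressed as membership in a subgroup generated by meridians of the $2$-parallel of $L$, and that Sun's obstruction to separability \cite{Sun} vanishes for such subgroups. We then prove that \emph{$Q_n(L)$ is subquandle separable for every link $L$ in $\Sp^3$ and every $n\ge 2$} (Theorem \ref{main-n}). The residual finiteness theorems quoted above are the case of one-element subquandles.

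Our next main result is that \emph{two links in $\Sp^3$ have the same number of colourings by every finite quandle if and only if their quandles are isomorphic} (Theorem \ref{main-rigid}). Thus, link quandles are profinitely rigid among themselves, which is the full conjecture of \cite{Darne}. As in \cite{Biswas-Singh, Xu25}, we build a homeomorphism one JSJ piece at a time, and hyperbolic pieces are handled by the preprint \cite{Xu26}. The new step is to show that on every JSJ torus of a link exterior the profinite isomorphism is diagonal in a canonical basis, and that reducing the diagonal entries modulo $4$ gives signs which are realised by homeomorphisms of all the pieces.

\section{Preliminaries on quandles}
We first fix our conventions. Manifolds are connected, and links are tame and oriented.

\begin{definition}
A {\it quandle} is a non-empty set $X$ with a binary operation $*$ such that $x*x=x$ for all $x\in X$, and the map $x\mapsto x*y$ is an automorphism of $(X,*)$ for each $y\in X$. The inverse of this map is written $x\mapsto x*^{-1}y$. A {\it subquandle} is a non-empty subset closed under $*$ and $*^{-1}$.
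\end{definition}

Let $G$ be a group with subgroups $P_1,\dots,P_r$, and let $m_i$ be a central element of $P_i$. The group $G$ acts on the right on the disjoint union $\bigsqcup_i P_i\backslash G$. Setting
$$\eta(P_ig)=g^{-1}m_ig\quad\textrm{and}\quad x*y=x\,\eta(y)$$
makes this set a quandle, which we denote by $\bigsqcup_i(G,P_i,m_i)$. Note that $\eta(xg)=g^{-1}\eta(x)g$.

\begin{example}\label{examples}
The following two cases will concern us.
\begin{itemize}
\item Let $L$ be a link with $r$ components in the interior of a compact oriented $3$-manifold, and $G=G(L)$ the fundamental group of its exterior. Let $m_i$ be the oriented meridian and $l_i$ a longitude of the $i$-th component, joined to the base point by the same path, and let $P_i=\langle m_i,l_i\rangle$. Then $\bigsqcup_i(G,P_i,m_i)$ is the {\it link quandle} $Q(L)$ \cite{Fenn-Rourke, Joyce}.
\item Let $L$ be a link in $\Sp^3$ and $n\ge2$. The {\it $n$-quandle} $Q_n(L)$ is the largest quotient of $Q(L)$ in which the $n$-th power of each map $x\mapsto x*y$ is the identity. Let $\Gamma_n(L)$ be the quotient of $G(L)$ by the normal closure of $m_1^n,\dots,m_r^n$. By \cite{Hoste-Shanahan}, we have $Q_n(L)\cong\bigsqcup_i(\Gamma_n(L),P_i,m_i)$, where $P_i$ and $m_i$ now denote the images in $\Gamma_n(L)$.
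\end{itemize}
\end{example}

Groups carry their profinite topology. Thus, a subset $S$ of $G$ is {\it closed} if for each $g\in G\setminus S$ there is a homomorphism $\phi$ from $G$ onto a finite group with $\phi(g)\notin\phi(S)$. A group is {\it subgroup separable} if its finitely generated subgroups are closed. We write $\widehat G$ for the profinite completion of $G$, and $\overline S$ for the closure of $S$ in $\widehat G$. For standard facts on $3$-manifold groups, including their residual finiteness, we refer to \cite{AFW}.

\begin{remark}\label{induced}
A closed subset of a group $K$ is an intersection of finite unions of cosets of finite index subgroups. Hence, if $K\le G$ and all finite index subgroups of $K$ are closed in $G$, then every closed subset of $K$ is closed in $G$.
\end{remark}

\section{Subquandle separable quandles and some properties}
The following notions are taken from \cite{BSS1, DSS}.

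\begin{definition}
A subquandle $Y$ of a quandle $X$ is {\it finitely separable} if every $x\in X\setminus Y$ is sent outside the image of $Y$ by some homomorphism from $X$ to a finite quandle. If this holds for all finitely generated subquandles $Y$, then $X$ is {\it subquandle separable}.
\end{definition}

Residual finiteness of $X$ means precisely that its one-element subquandles are finitely separable. We begin by translating the general condition into group theory.

\begin{proposition}\label{criterion}
Let $Y$ be the subquandle of $X=\bigsqcup_i(G,P_i,m_i)$ generated by $y_1,\dots,y_k$, and let $H=\langle\eta(y_1),\dots,\eta(y_k)\rangle$.
\begin{enumerate}
\item $Y=y_1H\cup\dots\cup y_kH$.
\item If each set $Y_i=\{g\in G\mid P_ig\in Y\}$ is closed in $G$, then $Y$ is finitely separable in $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every element of $y_sH$ is obtained from $y_s$ by operations $*^{\pm1}y_t$, and hence lies in $Y$. The union of the orbits $y_sH$ is a subquandle, since $\eta$ maps it into $H$. This proves (1).

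For (2), let $x=P_ig\notin Y$, and choose a homomorphism $\phi$ from $G$ onto a finite group $F$ with $\phi(g)\notin\phi(Y_i)$. It induces a homomorphism from $X$ to the finite quandle $\bigsqcup_j(F,\phi(P_j),\phi(m_j))$. Since $P_iY_i=Y_i$, the image of $x$ is not in the image of $Y$.
\end{proof}

The sets $Y_i$ are finite unions of double cosets. For $n$-quandles we shall treat them by the next result, whose proof is modelled on the use of centralisers in the study of conjugacy separability (compare \cite{Minasyan}). We write $a^K=\{k^{-1}ak\mid k\in K\}$, and $\C_K(a)$ for the centraliser of $a$ in $K$.

\begin{proposition}\label{centraliser-criterion}
Let $H$ and $P$ be subgroups of a group $G$, and $a\in H$ an element with $P\le\C_G(a)$. Suppose that
\begin{enumerate}
\item $a^K$ is closed in $G$ for each finite index subgroup $K$ of $H$ containing $a$;
\item $P\C_H(a)$ is closed in $G$.
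\end{enumerate}
Then $PH$ is closed in $G$.
\end{proposition}

\begin{proof}
Put $C=\C_G(a)$. For $K$ as in (1), the set $CK$ is closed, being the preimage of $a^K$ under the continuous map $g\mapsto g^{-1}ag$. Let $g\in G$ lie in the closure of $PH$. Then $g\in CH$, and after multiplying $g$ on the right by an element of $H$ we may assume that $g\in C$.

Let $U$ be a finite index normal subgroup of $G$, and $K=\C_H(a)(H\cap U)$. As $K$ has finite index in $H$, the element $g$ lies in the closure of $PKh$ for some $h\in H$. Hence $g\in CKh$. Since $g\in C$, the coset $Kh$ meets $C\cap H\le K$, and so $h\in K$. Thus, $g$ lies in the closure of $PK$, which is contained in $PKU=P\C_H(a)U$. Since $U$ is arbitrary, (2) gives $g\in P\C_H(a)\subseteq PH$.
\end{proof}

\section{Subquandle separability of link quandles}
In this section, we prove our first main result. We need two known theorems, the first of which goes back to Burns \cite{Burns}; see \cite[Lemma 2.3(5)]{Sun}.

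\begin{theorem}\label{burns}
Let $G$ be a free product of finitely many finitely generated residually finite groups. A finitely generated subgroup of $G$ is closed if its intersection with each conjugate of a factor is closed in that conjugate.
\end{theorem}

Let $N$ be a compact, orientable, irreducible and $\partial$-irreducible $3$-manifold. If the torus decomposition of $N$ is trivial or $N$ is a Sol manifold, then $\pi_1(N)$ is subgroup separable; this rests on work of Scott, Wise and Agol (see \cite[Section 2.2]{Sun}). Otherwise, we call $N$ {\it non-geometric}, and denote the Bass--Serre tree of its torus decomposition by $\mathcal T$.

Suppose that $N$ is non-geometric and $H\le\pi_1(N)$ is finitely generated of infinite index. The corresponding cover $N_H$ is divided into pieces with dual graph $\mathcal T/H$. Extending work of Liu \cite{Liu}, Sun \cite[Section 3]{Sun} constructs the almost fibered surface in $N_H$, whose dual graph is a finite subgraph $\mathcal F_H$ of $\mathcal T/H$, and the generalised spirality character of this surface. The value of the character on a loop is a product of ratios, one for each passage through a piece, which compare the boundary components of entry and exit by means of the Seifert fibration or the suspension flow of that piece. We use only two features of the construction. The character factors through the dual graph, and so may be regarded as a homomorphism
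$$s_H:H_1(\mathcal F_H;\Z)\to\mathbb{Q}_{>0}^{\times}.$$
Further, it is defined by the covering $N_H\to N$ and the torus decomposition alone. Hence $\mathcal F_H$ and $s_H$ are invariant under each homeomorphism of $N_H$ that covers a homeomorphism of $N$ preserving the decomposition.

\begin{theorem}[{\cite[Theorem 1.3]{Sun}}]\label{sun}
In this situation, $H$ is closed in $\pi_1(N)$ if and only if $s_H$ is trivial.
\end{theorem}

Call an element of the fundamental group of a compact $3$-manifold {\it peripheral} if it is conjugate to the class of a loop on a boundary torus.

\begin{proposition}\label{peripheral}
Let $W$ be a compact orientable $3$-manifold. Every subgroup $H$ of $\pi_1(W)$ generated by finitely many peripheral elements is closed.
\end{proposition}

\begin{proof}
Suppose first that $W$ is irreducible and $\partial$-irreducible. We may assume that $W$ is non-geometric and $H$ has infinite index. Each of the given generators fixes a vertex of $\mathcal T$, and so dies under the natural surjection $H\to\pi_1(\mathcal T/H)$. Hence $\mathcal T/H$ is a tree, $H_1(\mathcal F_H;\Z)=0$, and Theorem \ref{sun} applies.

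In general, cutting along spheres and discs gives $\pi_1(W)=G_1*\dots*G_k$, where each $G_j$ is infinite cyclic or is the group of an irreducible and $\partial$-irreducible manifold. An irreducible manifold with a compressible boundary torus is a solid torus. So every peripheral element of $\pi_1(W)$ is conjugate to an element of a cyclic factor or to a peripheral element of another factor. By the Kurosh theorem, $H=F*H_1*\dots*H_t$, where $F$ is free and the $H_s$ represent the $H$-conjugacy classes of non-trivial intersections of $H$ with conjugates of the factors.

Suppose that $H_s$ lies in a conjugate of a non-cyclic factor $G_j$, and identify that conjugate with $G_j$. Let $\rho:H\to H_s$ be the retraction killing the other free factors. Each non-trivial generator of $H$ is $H$-conjugate to an element $z$ of one of $H_1,\dots,H_t$. If $z\notin H_s$, then $\rho$ kills the generator. If $z\in H_s$, then $\rho$ sends it to an $H_s$-conjugate of $z$. In the latter case $z$ is peripheral in $G_j$, since the factors of a free product form a malnormal family. Thus, $H_s$ is generated by finitely many peripheral elements of $G_j$, and is closed in $G_j$ by the first paragraph. All subgroups of cyclic groups are closed, and Theorem \ref{burns} completes the proof.
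\end{proof}

To pass from subgroups to subquandles, we enlarge the link. The general idea of separating double cosets by means of subgroups of a larger group goes back to Niblo \cite{Niblo}.

\begin{theorem}\label{main-sep}
The quandle of a link in a compact oriented $3$-manifold is subquandle separable.
\end{theorem}

\begin{proof}
Write $Q=Q(L)=\bigsqcup_i(G,P_i,m_i)$, and let $q_i\in Q$ be the trivial coset $P_i$. Let $Y$, $y_1,\dots,y_k$, $H$ and $Y_i$ be as in Proposition \ref{criterion}.

Let $L^+$ be obtained by replacing the $i$-th component of $L$, for every $i$, by two copies parallel along $l_i$. The exterior of $L^+$ is obtained from that of $L$ by attaching the product of a pair of pants and a circle to each of the $r$ tori. By the van Kampen theorem, its group is
$$G^+=\big\langle G,t_1,\dots,t_r\mid t_il_i=l_it_i~\textrm{for}~1\le i\le r\big\rangle,$$
where $t_i$ and $t_i^{-1}m_i$ are meridians of the two copies. It contains $G$ as a retract. The subgroup $B_i=\langle t_i,m_i\rangle$ is normalised by $P_i=\langle m_i,l_i\rangle$. Hence, for $x=P_ig\in Q$, the subgroup $B_x=g^{-1}B_ig$ is well defined. It contains $\eta(x)$, and $B_{xh}=h^{-1}B_xh$ for $h\in G$. Put
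$$K=\langle B_{y_1},\dots,B_{y_k}\rangle\le G^+.$$
This subgroup is generated by $2k$ conjugates of meridians of $L^+$, and so is closed in $G^+$ by Proposition \ref{peripheral}. We claim that
\begin{equation}\label{membership}
Y_i=\{g\in G\mid g^{-1}t_ig\in K\}.
\end{equation}

Since $H\le K$, Proposition \ref{criterion}(1) shows that $B_y\le K$ for all $y\in Y$. This gives one inclusion. For the other, let $G$ act on $Q\times\{0,1\}$ through the first coordinate, and let $t_i$ interchange $(q_i,0)$ and $(q_i,1)$ and fix all other points. As $l_i$ fixes $q_i$, this defines a right action of $G^+$. For $g\in G$, the element $g^{-1}t_ig$ acts as the transposition of the two points over $P_ig$. Now $K$ is generated by $H$ and by elements acting as the transpositions over $y_1,\dots,y_k$. Hence $K$ preserves the set $(Q\setminus Y)\times\{0\}$. If $P_ig\notin Y$, then $g^{-1}t_ig$ does not preserve this set, and so is not in $K$. This proves \eqref{membership}.

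The map $G\to G^+$ given by $g\mapsto g^{-1}t_ig$ is continuous. Therefore each $Y_i$ is closed, and $Y$ is finitely separable by Proposition \ref{criterion}(2).
\end{proof}

\section{Subquandle separability of $n$-quandles of links}
Throughout this section, $L$ is a link in $\Sp^3$, $n\ge2$ and $\Gamma=\Gamma_n(L)$. This is the fundamental group of the orbifold with underlying space $\Sp^3$ and singular set $L$ of order $n$. Sending each $m_i$ to $1$ defines a homomorphism $\Gamma\to\Z/n\Z$, so $m_i$ has order exactly $n$. The kernel is the fundamental group of the $n$-fold cyclic branched cover $M_n(L)$, and $\Gamma$ is the group of all lifts of the deck transformations to the universal cover of $M_n(L)$.

The group $\pi_1(M_n(L))$ is residually finite, and is a free product of finite groups, infinite cyclic groups and groups of closed aspherical $3$-manifolds. Hence $\Gamma$ is residually finite, and has a torsion-free normal subgroup $\Gamma_0\le\pi_1(M_n(L))$ of finite index and of cohomological dimension at most $3$.

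\begin{proposition}\label{tree}
The group $\Gamma$ acts cocompactly and without inversions on a tree $\mathcal S$ with finite edge stabilisers, such that each vertex stabiliser $\Gamma_v$ is isomorphic to $\Gamma_n(J)$ for a link $J$ with $M_n(J)$ irreducible. A finitely generated subgroup $K$ of $\Gamma$ is closed if $K\cap\Gamma_v$ is closed in $\Gamma_v$ for every $v$.
\end{proposition}

\begin{proof}
The link $L$ is built by split unions and connected sums from finitely many links $J$, each an unknot or non-split and prime \cite{Hashizume}. These operations give free products of the groups $\Gamma_n(J)$, amalgamated over $\Z/n\Z$ in the second case. Let $\mathcal S$ be the Bass--Serre tree of the resulting splitting. A sphere meets $J$ in an even number of points, so the orbifold of $J$ is irreducible. By the equivariant sphere theorem, $M_n(J)$ is irreducible (see \cite[Chapter 3]{BMP}).

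The group $\Gamma_0$ acts on $\mathcal S$ with trivial edge stabilisers. So it is a free product of finitely many groups $\Gamma_0\cap\Gamma_v$ and infinite cyclic groups. By Theorem \ref{burns}, $K\cap\Gamma_0$ is closed in $\Gamma_0$, and hence $K$ is closed in $\Gamma$.
\end{proof}

\begin{proposition}\label{finite-ab}
Let $H\le\Gamma$ be finitely generated with finite abelianisation. Then every finite index subgroup of $H$ is closed in $\Gamma$.
\end{proposition}

\begin{proof}
Suppose first that $M=M_n(L)$ is irreducible. It suffices to show that each finite index normal subgroup $H_0$ of $H$ contained in $\pi_1(M)$ is closed in $\pi_1(M)$. We may assume that $M$ is non-geometric and that $H_0$ has infinite index in $\pi_1(M)$. By \cite{Meeks-Scott}, the torus decomposition of $M$ can be chosen invariant under the deck transformations. Then $\Gamma$ acts on $\mathcal T$, and we subdivide each edge once to avoid inversions. The finite group $A=H/H_0$ acts on the cover $M_{H_0}$ by homeomorphisms covering deck transformations of $M$. Hence it preserves $\mathcal F_{H_0}$ and $s_{H_0}$.

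The free group $\pi_1(\mathcal T/H)$ is a quotient of $H$, and so is trivial. Consequently,
$$H_1(\mathcal T/H_0;\mathbb{Q})^A\cong H_1(\mathcal T/H;\mathbb{Q})=0.$$
If $z$ is a $1$-cycle of $\mathcal F_{H_0}$, then $\sum_{\sigma\in A}\sigma z$ is an invariant $1$-cycle of the graph $\mathcal T/H_0$, and is therefore zero. Thus $s_{H_0}(z)^{|A|}=1$, which forces $s_{H_0}(z)=1$. By Theorem \ref{sun}, $H_0$ is closed.

In general, let $v$ be a vertex of $\mathcal S$ and $H_v=H\cap\Gamma_v$. Since $H_v\cap\Gamma_0$ is a free factor of $H\cap\Gamma_0$, the group $H_v$ is finitely generated. A homomorphism $H_v\to\Z$ kills the finite edge groups of the graph of groups $\mathcal S/H$. So it extends to $H$ by zero on the other vertex groups and on the stable letters, and must be trivial. Hence $H_v$ has finite abelianisation, and its finite index subgroups are closed in $\Gamma_v$ by the first case. Now apply Proposition \ref{tree}.
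\end{proof}

\begin{proposition}\label{centralisers}
Let $H\le\Gamma$ be finitely generated, $a\in H$ an element of prime order $p$, and $P$ a finitely generated subgroup of $C=\C_\Gamma(a)$. Then $P\C_H(a)$ is closed in $\Gamma$.
\end{proposition}

\begin{proof}
We first show that $C\cap\Gamma_v$ is virtually cyclic (possibly finite) for each vertex $v$ of $\mathcal S$. If $a\notin\Gamma_v$, then this group fixes the distinct vertices $v$ and $av$, and is finite. Suppose that $a\in\Gamma_v\cong\Gamma_n(J)$ and that $\Gamma_v$ is infinite. Then $\Gamma_v$ acts properly, preserving orientation, on the contractible universal cover of $M_n(J)$. The fixed set of $a$ is a $1$-manifold, which is non-empty and acyclic modulo $p$ by Smith theory. So it is a line on which $C\cap\Gamma_v$ acts properly, and the assertion follows.

Next, let $K$ be $H$ or $\Gamma$, and choose a $K$-invariant subtree of $\mathcal S$ with finite quotient. The fixed set of $a$ in it is a non-empty tree, on which $\C_K(a)$ acts with finitely many orbits of edges. Indeed, for an edge $e$ and $k\in K$, the edge $ke$ is fixed by $a$ exactly when $k^{-1}ak$ lies in the finite stabiliser of $e$, and $k^{-1}ak$ determines the coset $\C_K(a)k$. Thus, $\C_K(a)$ is the fundamental group of a finite graph of virtually cyclic groups with finite edge groups. It is therefore finitely generated, and its intersection with $\Gamma_0$ is free.

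A product of two finitely generated subgroups of a free group is closed \cite{Niblo, Ribes-Zalesskii}. As $P\C_H(a)$ is a finite union of two-sided translates of such a product in $C\cap\Gamma_0$, it is closed in $C$. Finally, virtually cyclic subgroups of $\Gamma_v$ are closed in $\Gamma_v$, because $M_n(J)$ either has subgroup separable fundamental group or is Haken, and abelian subgroups of Haken manifold groups are closed \cite{Hamilton}. By Proposition \ref{tree}, every finite index subgroup of $C$ is closed in $\Gamma$. The result follows from Remark \ref{induced}.
\end{proof}

Recall that a group $K$ is {\it good} if $K\to\widehat K$ induces isomorphisms on cohomology with coefficients in every finite module. Fundamental groups of compact $3$-manifolds are good (\cite{Cavendish}; see also \cite{AFW}), and goodness passes to finite extensions \cite{GJZ}. By the compact core theorem, every finitely generated subgroup of $\Gamma$ is therefore good. We use this together with the following result of Minasyan and Zalesskii.

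\begin{theorem}[{\cite[Theorem 1.5]{MZ}}]\label{mz}
In a residually finite good group of finite virtual cohomological dimension, the conjugacy class of every element of prime order is closed.
\end{theorem}

\begin{theorem}\label{main-n}
For every link $L$ in $\Sp^3$ and every $n\ge2$, the $n$-quandle $Q_n(L)$ is subquandle separable.
\end{theorem}

\begin{proof}
We use the notation of Proposition \ref{criterion} with $G=\Gamma$. The set $Y_i$ is the union of the double cosets $P_igH$, where $y=P_ig$ runs over those generators $y_s$ that lie in $P_i\backslash\Gamma$. So it suffices to show that $PH$ is closed for $P=g^{-1}P_ig$. Let $p$ be a prime dividing $n$ and $a=\eta(y)^{n/p}$. Then $a\in H$ has order $p$ and is centralised by $P$.

The group $H$ is generated by finitely many elements of finite order, so Proposition \ref{finite-ab} applies to it. If $K$ is a finite index subgroup of $H$ containing $a$, then $a^K$ is closed in $K$ by Theorem \ref{mz}, and hence in $\Gamma$ by Remark \ref{induced}. Further, $P\C_H(a)$ is closed by Proposition \ref{centralisers}. Thus, $PH$ is closed by Proposition \ref{centraliser-criterion}.
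\end{proof}

For finitely presented quandles, subquandle separability implies solvability of the generalised word problem \cite[Proposition 3.5]{DSS}. Hence Theorems \ref{main-sep} and \ref{main-n} have the following consequence.

\begin{corollary}
Let $L$ be a link in $\Sp^3$. Membership in finitely generated subquandles is decidable in $Q(L)$, and in $Q_n(L)$ for each $n\ge2$.
\end{corollary}

\section{Profinite rigidity of link quandles}
In this section, $L$ and $L'$ are links in $\Sp^3$ with exteriors $E$ and $E'$ and groups $G$ and $G'$. Objects associated with $L'$ carry a prime. We write $\pih(N)$ for the profinite completion of $\pi_1(N)$, and isomorphisms of profinite groups are continuous.

\begin{definition}
Suppose that the components of both links are numbered $1,\dots,r$. An isomorphism $\Phi:\widehat G\to\widehat{G'}$ is {\it peripheral} if there are $g_1,\dots,g_r\in\widehat{G'}$ with
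$$g_i^{-1}\Phi(m_i)g_i=m_i'\quad\textrm{and}\quad g_i^{-1}\Phi(\overline{P_i})g_i=\overline{P_i'}.$$
\end{definition}

We need three known results. The first is the main theorem of Darn\'e \cite{Darne}, specialised to link quandles. The profinite completion of a quandle is the inverse limit of its finite quotients.

\begin{theorem}\label{darne}
The following statements are equivalent:
\begin{enumerate}
\item $|\Hom(Q(L),X)|=|\Hom(Q(L'),X)|$ for every finite quandle $X$;
\item $Q(L)$ and $Q(L')$ have isomorphic profinite completions;
\item $L$ and $L'$ have the same number of components, and for some numbering there is a peripheral isomorphism $\widehat G\to\widehat{G'}$.
\end{enumerate}
\end{theorem}

If $L$ is non-split and $G$ is non-abelian, then $E$ is irreducible with incompressible boundary. Its JSJ graph is a tree, since tori separate $\Sp^3$. Each JSJ piece is hyperbolic or Seifert fibred, and is neither a solid torus nor a thickened torus. The completions of the fundamental groups of the pieces and of their boundary tori embed in $\widehat G$ \cite[Sections 5 and 6]{Xu25}. The next theorem collects what we need from the profinite JSJ theory of Wilton and Zalesskii \cite{WZ} and Wilkes \cite{Wilkes}. Part (1) is in the form given in \cite[Section 5]{Xu25}, part (2) is \cite[Lemma 4.5]{WZ}, and part (3) is a general property of finite graphs of profinite groups \cite[Sections 4.1 and 7.1]{Ribes}.

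\begin{theorem}\label{jsj}
Let $L$ and $L'$ be non-split links with non-abelian groups.
\begin{enumerate}
\item An isomorphism $\Phi:\widehat G\to\widehat{G'}$ induces an isomorphism of JSJ graphs, written $N\mapsto N'$ on pieces and $T\mapsto T'$ on JSJ tori, and isomorphisms $\Phi_N:\pih(N)\to\pih(N')$ and $\Phi_T:\pih(T)\to\pih(T')$. The map $\Phi_N$ is the restriction of $\Phi$ up to conjugation in $\widehat{G'}$. If $T\subseteq\partial N$, then $\Phi_T$ is the restriction of $\Phi_N$ up to conjugation in $\pih(N')$.
\item If $T_1,T_2$ are boundary tori of a hyperbolic piece $N$ and $g\in\pih(N)$, then $\pih(T_1)\cap g^{-1}\pih(T_2)g=1$ unless $T_1=T_2$ and $g\in\pih(T_1)$.
\item Let $R,N$ be pieces of $E$ and $g\in\widehat G$. Unless $R=N$ and $g\in\pih(N)$, the group $\pih(R)\cap g^{-1}\pih(N)g$ is conjugate in $\pih(R)$ into $\pih(T)$ for some JSJ torus $T\subseteq\partial R$.
\end{enumerate}
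\end{theorem}

The third result is due to Xu \cite[Definition 6.1 and Proposition 16.3]{Xu26}; see also \cite[Theorem 1.1]{Biswas-Singh}.

\begin{theorem}\label{xu}
Every isomorphism between the profinite completions of two torsion-free non-uniform lattices in $\PSL_2(\mathbb{C})$ is, up to an inner automorphism, induced by an isomorphism of the lattices.
\end{theorem}

From here to the end of Proposition \ref{nonsplit}, the links $L$ and $L'$ are non-split with non-abelian groups, and $\Phi:\widehat G\to\widehat{G'}$ is a peripheral isomorphism. Let $V_i$ be the tubular neighbourhood of the $i$-th component of $L$. By a {\it torus of $E$} we mean a JSJ torus or one of the $\partial V_i$. For $T=\partial V_i$, we set $T'=\partial V_i'$. We identify $\pih(T)$ with $H_1(T;\Zh)$ and write it additively.

A Seifert piece $N$ contains no Klein bottle and no non-separating torus, so its base is planar. If $N$ has $k$ boundary tori, then it is obtained from $\Sigma\times\Sp^1$, where $\Sigma$ is a planar surface with oriented boundary curves $c_1,\dots,c_d$, by Dehn filling along slopes $a_jc_j+b_jh$ for $k<j\le d$. Here $h$ is the fibre and $a_j\ge2$. Since $N$ is neither a solid torus nor a thickened torus, $d\ge3$. The fibre is central in $\pi_1(N)$, and
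\begin{equation}\label{base}
\pi_1(N)/\langle h\rangle=\big\langle c_1,\dots,c_d\mid c_1\cdots c_d=1,~c_j^{a_j}=1~\textrm{for}~j>k\big\rangle.
\end{equation}

\begin{proposition}\label{boundary}
Corresponding pieces $N$ and $N'$ are both hyperbolic or both Seifert fibred. If $T=\partial V_i$ lies in $N$, then $T'$ lies in $N'$, and up to conjugation in $\pih(N')$ the map $\Phi_N$ restricts to an isomorphism $\Phi_T:\pih(T)\to\pih(T')$ with $\Phi_T(m_i)=m_i'$.
\end{proposition}

\begin{proof}
The group $\pih(N)$ has non-trivial centre if $N$ is Seifert fibred. If $N$ is hyperbolic, then the centre is trivial by Theorem \ref{jsj}(2). This proves the first assertion.

Next, if $T_1\ne T_2$ are boundary tori of a piece $R$, then $\pih(T_1)$ is not conjugate in $\pih(R)$ into $\pih(T_2)$. For hyperbolic $R$ this follows from Theorem \ref{jsj}(2). For Seifert fibred $R$, let $c_1\subset T_1$ and $c_2\subset T_2$, and put $u=2$ if $k\ge3$ and $u=a_3$ if $k=2$. Sending $c_1$ to $1$, $c_3$ to $-1$, and $h$ and the other $c_j$ to $0$ defines a homomorphism to $\Z/u\Z$ which kills $\pi_1(T_2)$ but not $\pi_1(T_1)$.

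Now let $R$ be the piece of $E'$ containing $\partial V_i'$. Choose base paths so that $P_i\le\pi_1(N)$ and $P_i'\le\pi_1(R)$. After composing $\Phi$ with an inner automorphism, we may assume that it restricts to $\Phi_N$. Then $\overline{P_i'}\le\pih(R)\cap g_i^{-1}\pih(N')g_i$. By Theorem \ref{jsj}(3) and the preceding paragraph, $R=N'$ and $g_i\in\pih(N')$. We take $\Phi_T(x)=g_i^{-1}\Phi(x)g_i$.
\end{proof}

In particular, $T\mapsto T'$ is a bijection between the boundary tori of $N$ and those of $N'$. Each torus $T$ of $E$ divides $\Sp^3$ into two sides, each of which is a union of pieces and of solid tori $V_i$. Thus, the sides of $T$ correspond to the sides of $T'$. By Alexander duality and the Mayer--Vietoris sequence, each side has first homology $\Z$, and $H_1(T;\Z)$ has a basis $\mu,\lambda$ such that $\mu$ generates the kernel of the map to the homology of one side and $\lambda$ generates the kernel for the other side. These classes are unique up to sign. Let $\mu',\lambda'$ be the corresponding basis for $T'$.

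\begin{proposition}\label{diagonal}
For each torus $T$ of $E$, there are $\alpha,\beta\in\Zh^\times$ such that $\Phi_T(\mu)=\alpha\mu'$ and $\Phi_T(\lambda)=\beta\lambda'$.
\end{proposition}

\begin{proof}
In this proof, homology has coefficients in $\Zh$. Abelianising $\Phi_N$ gives an isomorphism $H_1(N)\to H_1(N')$. Since $\Phi_{\partial V_i}(m_i)=m_i'$, we also obtain isomorphisms $H_1(V_i)\to H_1(V_i')$. By Theorem \ref{jsj}(1) and Proposition \ref{boundary}, these are compatible with the isomorphisms attached to all the tori of $E$.

Let $U$ be a side of $T$. It is assembled from pieces and solid tori in the pattern of a tree. So $H_1(U)$ is the direct sum of their first homology groups modulo the identifications along the tori in the interior of $U$. We therefore get an isomorphism $H_1(U)\to H_1(U')$ compatible with $\Phi_T$. Hence $\Phi_T$ maps the kernel of $H_1(T)\to H_1(U)$ onto the kernel of $H_1(T')\to H_1(U')$. For the two sides of $T$, these kernels are $\Zh\mu$ and $\Zh\lambda$.
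\end{proof}

Let $\chi:\Zh^\times\to(\Z/4\Z)^\times=\{1,-1\}$ be reduction modulo $4$. We define an isomorphism $F_T:H_1(T;\Z)\to H_1(T';\Z)$ by
$$F_T(\mu)=\chi(\alpha)\mu'\quad\textrm{and}\quad F_T(\lambda)=\chi(\beta)\lambda'.$$
Since $\chi(-1)=-1$, it does not depend on the signs of the basis elements, and it agrees with $\Phi_T$ if $\alpha,\beta\in\{1,-1\}$. It is also independent of the order of the two sides. For $x,x'\in\Z$ and $u,w\in\Zh^\times$, we have
\begin{equation}\label{sign}
ux=wx'\quad\Longrightarrow\quad\chi(u)x=\chi(w)x'.
\end{equation}
Indeed, $x\Zh=x'\Zh$ gives $x'=\varepsilon x$ with $\varepsilon=\pm1$, and if $x\ne0$, then $u=\varepsilon w$ because $\Zh$ is torsion-free.

\begin{proposition}\label{realise}
For each piece $N$ of $E$, there is a homeomorphism $N\to N'$ which maps each boundary torus $T$ to $T'$ and induces $F_T$ on its first homology.
\end{proposition}

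\begin{proof}
Case 1: Suppose that $N$ is hyperbolic. By Theorem \ref{xu} and Mostow--Prasad rigidity, $\Phi_N$ is induced, up to conjugation, by a homeomorphism $f:N\to N'$. For a boundary torus $T$, the subgroups $\pih(f(T))$ and $\pih(T')$ are then conjugate, so $f(T)=T'$ by Theorem \ref{jsj}(2). Further, $\Phi_T$ and the map induced by $f|_T$ differ by conjugation by an element normalising $\pih(T')$. By the same result, this element lies in the abelian group $\pih(T')$. Hence $f|_T$ induces $\Phi_T$. In particular, the units $\alpha,\beta$ are integers, and $f|_T$ induces $F_T$.

Case 2: Suppose that $N$ is Seifert fibred, with boundary tori $T_1,\dots,T_k$ and the notation of \eqref{base}. We begin with a computation familiar from \cite{Eisenbud-Neumann}. Choose orientations of $N$ and $h$, give $\partial N$ the boundary orientation, and orient $\Sigma$ so that the intersection number $c_j\cdot h$ is $1$ on each $T_j$. Let $\mu_j,\lambda_j$ be the above basis for $T_j$, where $\lambda_j$ dies on the side containing $N$ and $\mu_j\cdot\lambda_j=1$. Write $\mu_j=a_jc_j+b_jh$ for $j\le k$, so that $a_j,b_j$ are now defined for all $j\le d$, and put
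$$A_j=\prod_{s\ne j}a_s,\qquad A_{ij}=\prod_{s\ne i,j}a_s,\qquad D=\sum_{j=1}^d b_jA_j.$$
By the Mayer--Vietoris sequence of $\Sp^3$, the classes $\mu_1,\dots,\mu_k$ form a basis of $H_1(N;\Z)$. So the abelian group with generators $h,c_1,\dots,c_d$ and relations $\sum_jc_j=0$ and $a_jc_j+b_jh=0$ for all $j$ is trivial. Taking the determinant gives $D=\pm1$. Thus, the $a_j$ are pairwise coprime. At most one of them is zero, and we number the tori so that $A_1\ne0$.

Let $\varphi_j:H_1(N;\Z)\to\Z$ be the coefficient of $\mu_j$. It is the map to the homology of the side of $T_j$ containing $N$, and so $\varphi_j(\lambda_j)=0$. The assignment
$$h\mapsto A_j,\qquad c_i\mapsto-b_iA_{ij}~~(i\ne j),\qquad c_j\mapsto\sum_{i\ne j}b_iA_{ij}$$
kills $\sum_ic_i$ and all $a_ic_i+b_ih$ with $i\ne j$, and sends $\mu_j$ to $D$. Hence it is $D\varphi_j$, and $\varphi_j(h)=DA_j$. Since $\mu_j\cdot h=a_j$, we obtain
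\begin{equation}\label{fibre}
h=DA_j\,\mu_j+a_j\lambda_j\quad\textrm{in}~H_1(T_j;\Z).
\end{equation}
Put $\ell_{ij}=\varphi_i(\lambda_j)$. The classes $\lambda_j-\sum_i\ell_{ij}\mu_i\in H_1(\partial N;\Z)$ die in $N$, so their mutual intersection numbers vanish. This gives $\ell_{ij}=\ell_{ji}$. For $2\le j\le k$, applying $\varphi_1$ to \eqref{fibre} gives $DA_1=a_j\ell_{1j}$, and so $\ell_{1j}\ne0$.

We now compare $N$ with $N'$. The completion of the group \eqref{base} is a free profinite product of $d-1\ge2$ factors, namely $k-1$ copies of $\Zh$ and the groups $\Z/a_j\Z$ for $j>k$. By \cite{Herfort-Ribes}, it has trivial centre, and its elements of finite order are conjugate into the factors. Thus, the centre of $\pih(N)$ is $\overline{\langle h\rangle}\cong\Zh$, and $\Phi_N(h)=(h')^\kappa$ for some $\kappa\in\Zh^\times$. Moreover, the pairwise coprime numbers $a_{k+1},\dots,a_d$ are the maximal ones, under divisibility, among the orders of non-trivial torsion elements of $\pih(N)$ modulo its centre. Hence $d'=d$ and, after renumbering, $a_j'=a_j$ for $j>k$.

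Write $\Phi_{T_j}(\mu_j)=\alpha_j\mu_j'$ and $\Phi_{T_j}(\lambda_j)=\beta_j\lambda_j'$. Choose the signs of $h'$ and of the $\mu_j'$ so that $\chi(\kappa)=\chi(\alpha_j)=1$ for all $j$. Then choose the orientation of $N'$, which determines the signs of all the $\lambda_j'$, so that $\chi(\beta_1)=1$. Applying the abelianisation of $\Phi_N$ to $\lambda_j=\sum_i\ell_{ij}\mu_i$ gives $\alpha_i\ell_{ij}=\beta_j\ell_{ij}'$. By \eqref{sign}, we get $\ell_{ij}=\chi(\beta_j)\ell_{ij}'$. For $2\le j\le k$, it follows that
$$0\ne\ell_{1j}=\chi(\beta_j)\ell'_{1j}=\chi(\beta_j)\ell'_{j1}=\chi(\beta_j)\ell_{j1}=\chi(\beta_j)\ell_{1j}.$$
Hence $\chi(\beta_j)=1$ for all $j$, that is, $F_{T_j}(\mu_j)=\mu_j'$ and $F_{T_j}(\lambda_j)=\lambda_j'$.

As $h'$ is central, $\Phi_{T_j}(h)=\kappa h'$ for each $j\le k$. By \eqref{fibre}, this says that
$$\alpha_jDA_j=\kappa D'A_j'\quad\textrm{and}\quad\beta_ja_j=\kappa a_j'.$$
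By \eqref{sign}, the second equation gives $a_j'=a_j$ for $j\le k$. So $A_j'=A_j$ for all $j\le d$, and the first equation with $j=1$ gives $D'=D$. Since $b_jA_j\equiv D\equiv b_j'A_j$ modulo $a_j$, we have $b_j\equiv b_j'$ modulo $a_j$ for $j\ge2$. Changing the section $\Sigma'$ replaces $b_j'$ by $b_j'-n_ja_j$, where the $n_j$ are arbitrary integers with sum zero, and leaves $D'$ unchanged. We may thus assume that $b_j'=b_j$ for $j\ge2$. Then $D'=D$ and $A_1\ne0$ give $b_1'=b_1$.

Consequently, the homeomorphism $\Sigma\times\Sp^1\to\Sigma'\times\Sp^1$ with $c_j\mapsto c_j'$ and $h\mapsto h'$ extends to an orientation preserving homeomorphism $N\to N'$ sending each $\mu_j$ to $\mu_j'$. It carries $\varphi_j$ to $\varphi_j'$, and hence $\lambda_j$ to $\pm\lambda_j'$. The sign is positive since intersection numbers are preserved.
\end{proof}

\begin{proposition}\label{nonsplit}
There is a homeomorphism $f:\Sp^3\to\Sp^3$ which maps $V_i$ and its core onto $V_i'$ and its core, and induces $F_{\partial V_i}$ on $H_1(\partial V_i;\Z)$, for every $i$. In particular, $L'$ is isotopic to $L$ or to its reversed mirror image.
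\end{proposition}

\begin{proof}
For each JSJ torus $T$, the homeomorphisms given by Proposition \ref{realise} for the two adjacent pieces both induce $F_T$. So their restrictions to $T$ are isotopic. After isotopies in collars, they glue to a homeomorphism $E\to E'$. Since $\Phi_{\partial V_i}(m_i)=m_i'$, we have $F_{\partial V_i}(m_i)=m_i'$. Hence the homeomorphism extends over the solid tori to the required map $f$. As $f$ preserves oriented meridians, it preserves the orientations of all the components if it preserves that of $\Sp^3$, and reverses all of them otherwise.
\end{proof}

We can now prove our main result on rigidity, with no restriction on the links.

\begin{theorem}\label{main-rigid}
The following statements are equivalent for links $L$ and $L'$ in $\Sp^3$:
\begin{enumerate}
\item $|\Hom(Q(L),X)|=|\Hom(Q(L'),X)|$ for every finite quandle $X$;
\item $Q(L)$ and $Q(L')$ have isomorphic profinite completions;
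\item $Q(L)\cong Q(L')$;
\item up to isotopy, $L'$ is obtained from $L$ by replacing some of its split components by their reversed mirror images.
\end{enumerate}
\end{theorem}

\begin{proof}
The quandle of a link is the free product of the quandles of its split components, and is unchanged on taking the reversed mirror image. Hence $(4)\Rightarrow(3)$. The implication $(3)\Rightarrow(2)$ is clear, and $(2)\Rightarrow(1)$ is part of Theorem \ref{darne}.

Assume (1), and let $\Phi$ be a peripheral isomorphism given by Theorem \ref{darne}. For a non-empty subset $I$ of $\{1,\dots,r\}$, let $L_I$ and $L_I'$ be the corresponding sublinks. Their groups are obtained by killing the meridians with indices outside $I$. So $\Phi$ induces a peripheral isomorphism $\widehat{G(L_I)}\to\widehat{G(L_I')}$.

The first $L^2$-Betti number of the group of a non-split link is zero \cite{Lott-Luck}. For a split link it is positive, the group being a free product of two infinite groups. This number is a profinite invariant of finitely presented residually finite groups \cite[Section 3]{BCR}. Hence $L_I$ is split if and only if $L_I'$ is split. The split components of a link are its maximal non-split sublinks, so they have the same index sets for $L$ and $L'$. We may therefore assume that both links are non-split.

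If one of $G$ and $G'$ is abelian, then so is the other, by residual finiteness. In this case both links are unknots or both are Hopf links, and the two oriented Hopf links are reversed mirror images of each other. Otherwise, Proposition \ref{nonsplit} gives (4).
\end{proof}

The same argument detects orientations once longitudes are recorded. Let $l_i$ be the longitude having linking number zero with the $i$-th component. For knots, the following result is due to Biswas and Singh \cite{Biswas-Singh}.

\begin{corollary}
Two ordered oriented links $L$ and $L'$ with $r$ components are isotopic if and only if some isomorphism $\widehat G\to\widehat{G'}$ carries each pair $(m_i,l_i)$ to a conjugate of the pair $(m_i',l_i')$.
\end{corollary}

\begin{proof}
Necessity is clear. Such an isomorphism is peripheral, and the condition passes to sublinks. As above, we may assume that both links are non-split. There is nothing to prove for unknots. An ordered oriented Hopf link is determined by its linking number $\varepsilon$, which is read off from the relation $l_1=m_2^{\varepsilon}$. In the remaining case, the homeomorphism of Proposition \ref{nonsplit} sends $m_i$ to $m_i'$ and $l_i$ to $l_i'$. So it preserves the orientations of $\Sp^3$ and of all the components.
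\end{proof}

\begin{remark}
Theorems \ref{main-sep} and \ref{main-n} do not depend on the preprints \cite{Darne, Xu26}. In the proof of Theorem \ref{main-rigid}, the result of \cite{Xu26} is used only in Case 1 of Proposition \ref{realise}, and so is not needed for links without hyperbolic pieces.
\end{remark}

\begin{problem}
Our arguments leave the following questions open.
\begin{enumerate}
\item Is the quandle of a link in $\Sp^3$ determined by its profinite completion among all finitely generated residually finite quandles?
\item Can one give an explicit bound, in terms of crossing numbers, for the order of a finite quandle distinguishing two links with non-isomorphic quandles?
\end{enumerate}
\end{problem}

\end{document}
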